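\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\qed{\blacksquare}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}
\begin{titlepage}
\begin{center}
{\bf \Large On the Loop Contributions of Quantum Gravity\\ in Higher Orders of Causal Perturbation Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{abstract}
\noindent
We study the loop contributions to the chronological products of massless gravity. Grigore proved that they are coboundaries in the second order, inferred that they vanish on physical states, and conjectured the same for all orders. We prove that in ghost number zero they are coboundaries in every order, with primitives containing one extra propagator. We also prove that they vanish between physical states in the adiabatic limit in orders two and three. In order four they do not vanish, whatever the finite renormalizations and the switching function. So the conjecture that the theory is essentially classical is false, and it fails first in the fourth order.
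\end{abstract}
\end{titlepage}

\section{Introduction}

In the causal approach \cite{EG} an interaction Lagrangian $T(x)$ determines, up to finite renormalizations, the chronological products
\be
T_n(x_1,\dots,x_n)\equiv T(T(x_1),\dots,T(x_n)).
\ee
For gravity they act in a Fock space which contains ghosts. The gravitons are described by $Ker(Q)/Im(Q)$, where $Q$ is the gauge charge. We write $d_Q$ for the graded commutator with $Q$. The Lagrangian verifies
\be
d_QT=i\,\p_\mu T^\mu. \label{gau}
\ee
In the terminology of \cite{G19}, an expression $C(x_1,\dots,x_n)$ of ghost number zero is a {\it relative coboundary} if
\be
C=d_QB+i\sum_{l=1}^n\p^l_\mu B_l^\mu,\qquad \p^l_\mu\equiv\p/\p x_l^\mu. \label{cob}
\ee
Let $g\in{\cal S}(\R^4)$ with $g(0)=1$, let $g_\ep(x)=g(\ep x)$, and let $C[g]$ denote $C$ smeared with $g$ in each variable. The adiabatic limit is $\ep\to0$. For $\Psi,\Psi'\in Ker(Q)$, relation (\ref{cob}) gives
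\be
\ab{\Psi,C[g_\ep]\Psi'}=-i\ep\sum_l\ab{\Psi,B^\mu_l(g_\ep,\dots,(\p_\mu g)_\ep,\dots,g_\ep)\Psi'}. \label{bdry}
\ee

The main theorem of \cite{G19} (see also \cite{G13}) says that the one-loop parts of $T_2$ and of the causal commutator $D_2$ are of the form (\ref{cob}). Because of the factor $\ep$ in (\ref{bdry}), it is inferred there that only the tree contribution is physical, and this is conjectured for all orders. The third order has been studied for Yang-Mills models \cite{G13b}. For gravity we know only of second order results, including the later paper \cite{G22}.

Let $T_n^{\rm loop}$ be the sum of all loop contributions to $T_n$. The conjecture contains two assertions:
\begin{itemize}
\item[$(C_n)$] $T_n^{\rm loop}$ is a relative coboundary;
\item[$(P_n)$] $\ab{\Psi,T_n^{\rm loop}[g_\ep]\Psi'}\to0$ for physical states $\Psi,\Psi'$.
\end{itemize}
They are not equivalent, since the sum in (\ref{bdry}) can grow like $1/\ep$. Our purpose is to decide both. We prove the following.
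\begin{enumerate}
\item $(C_n)$ is true for every $n$, with covariant primitives of the expected dimension. It is also true for the causal commutators, with primitives of causal support (Theorem \ref{all}).
\item $(P_2)$ and $(P_3)$ are true (Theorem \ref{low}).
\item $(P_4)$ is false, for every $g$ and every choice of the finite renormalizations described in Section \ref{cp} (Theorem \ref{four}).
\end{enumerate}

The last result is what one expects from the four-graviton amplitudes, which are known in dimensional regularization at one loop \cite{DN} and at two loops \cite{Ab}. Those amplitudes are infrared divergent, and they are defined with $g\equiv1$ and $d\neq4$. To decide $(P_4)$ one has to control the limit $\ep\to0$ in four dimensions, where terms depending on $g$ survive. We obtain the form of this asymptotics directly, using gauge invariance only in the first order (\ref{gau}).

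Several of our tools are borrowed. Green's identity is used case by case in \cite{G19}. Lemma \ref{inv} adapts to a single vertex the idea behind the weak adiabatic limit \cite{EG,BS,Du}. The rescaling of angular sectors in Theorem \ref{low} is a standard device of harmonic analysis on the cone (see e.g.\ \cite{Wo}). The adiabatic limit of the second order vacuum graphs was treated in \cite{Gr}. Quadruple cuts are due to \cite{BCF} and were applied to gravity in \cite{BBD}. The cancellation of the unphysical states in them is a form of the quartet mechanism \cite{KO}.

Sections \ref{free} and \ref{cp} describe the free fields and the chronological products. In Section \ref{lag} we compute the quadruple cut from the Lagrangian. Section \ref{coh} contains the cohomology result and Section \ref{adi} the adiabatic limit.

\section{Massless Particles of Spin $2$\label{free}}

We use the fields of \cite{G19}: a symmetric Bose field $h_{\mu\nu}$ with trace $h$, and Fermi ghosts $u_\mu,\tilde u_\mu$. All of them solve the wave equation. Their two-point functions are a constant matrix times $D_0^{(+)}$. On $h_{\mu\nu}$ this matrix is proportional to $\eta_{\mu\rho}\eta_{\nu\sigma}+\eta_{\nu\rho}\eta_{\mu\sigma}-\eta_{\mu\nu}\eta_{\rho\sigma}$. The gauge charge annihilates the vacuum $\Omega$, and
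\be
d_Qh_{\mu\nu}=-\tfrac i2(\p_\mu u_\nu+\p_\nu u_\mu-\eta_{\mu\nu}\p_\rho u^\rho),\quad d_Qu_\mu=0,\quad d_Q\tilde u_\mu=i\,\p^\nu h_{\mu\nu}. \label{Q}
\ee

Consider smooth symmetric wave functions $f_{\mu\nu}(k)$ on the forward light cone, with compact support not containing $k=0$, which are transverse and traceless. Let ${\cal D}$ be the span of the states obtained from $\Omega$ by creating finitely many gravitons with such wave functions. Then ${\cal D}\subset Ker(Q)$, and its image in $Ker(Q)/Im(Q)$ is dense. In a matrix element between such states the external ghost fields give zero. Each external field $h_{\mu\nu}(x)$ is replaced by a wave
\be
\psi(x)=\int d\mu(k)\,f(k)\,e^{-ik\cdot x},\qquad d\mu(k)=\delta(k^2)\,d^4k. \label{wave}
\ee
Here $f$ is transverse and traceless. It is supported in the forward cone for an incoming graviton and in the backward cone for an outgoing one.

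We also need plane waves of complex momentum $p\neq0$, $p^2=0$. By (\ref{Q}) their amplitudes form a complex $F(p)$:
\be
\C^4\longrightarrow{\rm Sym}^2\C^4\longrightarrow\C^4,\qquad
u\mapsto p_\mu u_\nu+p_\nu u_\mu-\eta_{\mu\nu}\,p\cdot u,\qquad h\mapsto p^\nu h_{\mu\nu},
\ee
where we have omitted constant factors. The inverse of the two-point matrix pairs $F(p)$ with $F(-p)$. This pairing is invariant under the differential, because $Q\Omega=0$. On the middle term we normalize it to $(h,h')=h_{\mu\nu}h'^{\mu\nu}-\frac12hh'$. Let $\ve_\pm$ be helicity vectors, so that $p\cdot\ve_\pm=\ve_\pm^2=0$ and $\ve_+\cdot\ve_-=-1$.

\begin{lemma}\label{cx}
The cohomology of $F(p)$ lies in the middle term and has the basis $e_\pm=\ve_\pm\otimes\ve_\pm$. Moreover $(e_+,e_-)=1$ and $(e_\pm,e_\pm)=0$.
\end{lemma}
{\bf Proof:} If $u$ is mapped to zero, the trace gives $p\cdot u=0$. Then $p_\mu u_\nu+p_\nu u_\mu=0$, so $u=0$. Next choose $v$ with $p\cdot v=1$. Any vector $w$ is the image of $v\otimes w+w\otimes v-(p\cdot w)\,v\otimes v$. So only the middle cohomology survives, and its dimension is $10-4-4=2$. The $e_\pm$ are closed and have the stated pairings, so their classes are independent. $\qed$

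\section{Chronological Products\label{cp}}

\subsection{Bogoliubov Axioms and Finite Renormalizations}

All our operator-valued distributions are finite sums
\be
\sum_j t_j(x_1,\dots,x_n)\,W_j(x_1,\dots,x_n), \label{form}
\ee
with $W_j$ Wick monomials and $t_j$ translation invariant tempered distributions, called {\it kernels}. Let $\omega(W)$ be the canonical dimension of $W$. We say that (\ref{form}) has {\it dimension} $d$ if each $\lambda^{d-\omega(W_j)}t_j(\lambda x)$ is a polynomial in $\ln\lambda$.

We impose the Bogoliubov axioms, parity invariance, and power counting in the form that $T_n$ has dimension $5n$. The last condition excludes, for instance, a cosmological term or a graviton mass. One solution $T^0$ is given by the Feynman rules with dimensional renormalization \cite{DFKR}. By the main theorem of renormalization \cite{PS,DF}, the other solutions are sums over the partitions of $X=\{x_1,\dots,x_n\}$:
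\be
T_n(X)=\sum T^0(Z(X_1),\dots,Z(X_r)). \label{Z}
\ee
Here $Z(x)=T(x)$, and for $m\geq2$ the expression $Z$ is quasi-local:
\be
Z(x_1,\dots,x_m)=\sum_j[p_j(\p)\,\delta(x_1-x_m)\cdots\delta(x_{m-1}-x_m)]\,W_j(x_m). \label{ql}
\ee
It is Lorentz and parity invariant and has ghost number zero. Its $l$-loop part, $l\geq0$, has $m+2-2l$ fields and $2+2l$ derivatives. {\it Our results hold for every family (\ref{Z}).} In particular they hold when the $Z$ contain the higher Einstein-Hilbert vertices required by gauge invariance.

So $T_n$ is a sum over graphs with vertices $T$ and $Z$, in which no line joins a vertex to itself. The loop number $L$ of a graph is the number of its independent cycles plus the sum of the numbers $l$ of its vertices. The fields left in $W_j$ are called {\it legs}. Counting the ends of the lines shows that a connected graph of order $n$ has
\be
E=n+2-2L \label{E}
\ee
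legs.

The advanced and retarded products $A_n,R_n$ are sums (\ref{form}) of connected terms, so they also verify (\ref{E}). Their kernels are supported in $\Gamma^+$ and $\Gamma^-$ respectively, where $\Gamma^\pm=\{x_j-x_n\in\bar V^\pm\ \forall j\}$. The causal commutator is $D_n=A_n-R_n$.

\subsection{One-Loop Distributions\label{ol}}

The Fourier transform of a single cycle is a renormalized massless one-loop integral with a polynomial numerator $N$. Let $P_a$ be the momenta entering its corners. Put $z_a=-P_a^2-i0$ and $z_{ab}=-(P_a+P_b)^2-i0$. We use three known facts.

(a) A bubble equals $p_1(P)\ln(-P^2-i0)+p_2(P)$, with $p_1,p_2$ covariant polynomials.

(b) A triangle or a box is a linear combination of $1$, of the corresponding scalar integral, and of the scalar triangles and bubbles obtained by deleting propagators \cite{PV}. The coefficients are covariant rational functions. Their denominators are products of the Gram determinants of the box and triangles involved. The coefficient of the scalar box is the average of $N$ over the two complex loop momenta for which all four lines are on shell \cite{BCF,OPP}.

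(c) Up to non-zero constants, the scalar triangle and box are \cite{UD}
\be
\frac1{z_3}\,\Phi\Bigl(\frac{z_1}{z_3},\frac{z_2}{z_3}\Bigr),\qquad
\frac1{z_{12}z_{23}}\,\Phi\Bigl(\frac{z_1z_3}{z_{12}z_{23}},\frac{z_2z_4}{z_{12}z_{23}}\Bigr). \label{UD}
\ee
With $\lambda=\sqrt{(1-x-y)^2-4xy}$ and $\rho=2/(1-x-y+\lambda)$, the function $\Phi(x,y)$ is
\[
\frac1\lambda\Bigl[2{\rm Li}_2(-\rho x)+2{\rm Li}_2(-\rho y)+\ln\frac yx\,\ln\frac{1+\rho y}{1+\rho x}+\ln(\rho x)\ln(\rho y)+\frac{\pi^2}3\Bigr].
\]
Hence, near $x=y=0$,
\be
\Phi=\Phi_0+\Phi_1\ln x+\Phi_2\ln y+\Phi_3\ln x\ln y, \label{Phi}
\ee
where the $\Phi_j$ are holomorphic, with the values $\pi^2/3,\,0,\,0,\,1$ at the origin.

These formulas are first obtained for positive $z$. The integrals are holomorphic when all the $z$ lie in the lower half-plane, and rotating their phases keeps $|x|,|y|$ small. So (\ref{Phi}) holds for all signs of the invariants, if $\ln x$ and $\ln y$ are read as sums and differences of the $\ln z_a$ and $\ln z_{ab}$ (compare \cite{DuN}).

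\section{The Lagrangian for Massless Gravity\label{lag}}

The Lagrangian of \cite{G19} is, with $\kappa\neq0$ and Wick ordering understood,
\begin{align}
T=\kappa\,(&-h_{\mu\nu}\p^\mu h\,\p^\nu h+2h^{\mu\nu}\p_\mu h_{\rho\sigma}\p_\nu h^{\rho\sigma}+4h_{\mu\nu}\p_\rho h^{\mu\sigma}\p_\sigma h^{\nu\rho}\nonumber\\
&+2h_{\mu\nu}\p_\rho h^{\mu\nu}\p^\rho h-4h_{\mu\nu}\p_\rho h^{\mu\sigma}\p^\rho{h^\nu}_\sigma)+T_{\rm ghost}. \label{T}
\end{align}
About $T_{\rm ghost}$ we only need that it is of the type $hu\tilde u$, with two derivatives, and that (\ref{gau}) holds.

We evaluate $T$ on three plane waves with complex null momenta, $p_1+p_2+p_3=0$, and with helicity tensors $\ve_i\otimes\ve_i$. The first and fourth terms vanish because the tensors are traceless. The fifth vanishes because $p_i\cdot p_j=0$. Put $y_1=(\ve_1\cdot p_2)(\ve_2\cdot\ve_3)$ and define $y_2,y_3$ cyclically. The second term gives $4\kappa\sum y_i^2$ and the third gives $8\kappa\sum_{i<j}y_iy_j$. The total is
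\be
4\kappa\,Y^2,\qquad Y=y_1+y_2+y_3. \label{Y}
\ee

Here $Y$ is the Yang-Mills vertex, whose values are well known \cite{EH}. Write $p_i=\lambda_i\tilde\lambda_i$, with spinor brackets $\ab{ij}$ and $[ij]$. If the three $\tilde\lambda_i$ are proportional, $Y$ vanishes unless exactly two helicities are negative. If the three $\lambda_i$ are proportional, it vanishes unless exactly two are positive. Up to signs and fixed non-zero constants,
\be
Y(1^-2^-3^+)=\frac{\ab{12}^3}{\ab{23}\ab{31}},\qquad Y(1^+2^+3^-)=\frac{[12]^3}{[23][31]}. \label{PT}
\ee

Now let $k_1,k_2$ lie on the real forward cone and $k_3,k_4$ on the backward cone, with $\sum k_i=0$. Put $s_{ij}=(k_i+k_j)^2$. We call the configuration {\it regular} if all $s_{ij}\neq0$.

\begin{lemma}\label{cut}
Consider the sum of the graviton and ghost boxes with four vertices $T$ and with legs in the cyclic order $1,2,3,4$. Take a regular configuration and the helicities $(-,-,+,+)$. Then the coefficient of the scalar box is $c\,\kappa^4\ab{12}^4[34]^4$, with a numerical constant $c\neq0$.
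\end{lemma}
{\bf Proof:} (i) Let $p_i=p_{i-1}+k_i$ be the momentum flowing from vertex $i$ to vertex $i+1$ (indices mod $4$), and suppose that all $p_i$ are null. They are non-zero, by (ii) below. Inserting the tensor $e_i$ in $T$ gives a bilinear form on $F(p_{i-1})\times F(-p_i)$. Contraction with the two-point matrix turns it into a map $V_i:F(p_{i-1})\to F(p_i)$. By Wick's theorem, $N$ is a non-zero constant times the supertrace of $V_4V_3V_2V_1$, the minus sign being that of the ghost loop.

Relation (\ref{gau}) is a polynomial identity in three null momenta. The real cone is Zariski dense in the complex one, so the identity holds for complex momenta. Its right hand side vanishes when the momenta add up to zero. Since $e_i$ is closed and the pairing is invariant, $V_i$ is a chain map. The supertrace of a chain map of a finite-dimensional complex equals its supertrace on cohomology (the Hopf trace formula). By Lemma \ref{cx}, $N$ is therefore a constant times a sum of products of four vertices (\ref{Y}). The sum runs over the helicities of the lines, which are opposite at the two ends of each line.

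(ii) Write $k_i=\lambda_i\tilde\lambda_i$. One solution of $p_i^2=0$ is
\[
p_1=(a_1\lambda_2)\tilde\lambda_1,\quad p_2=(a_2\lambda_2)\tilde\lambda_3,\quad p_3=(a_3\lambda_4)\tilde\lambda_3,\quad p_4=(a_4\lambda_4)\tilde\lambda_1,
\]
\[
(a_1,a_2,a_3,a_4)=\frac{1}{\ab{24}}\,(\ab{14},-\ab{34},\ab{23},\ab{12}).
\]
Indeed, the Schouten identity and momentum conservation give
\begin{align*}
\lambda_1&=a_1\lambda_2-a_4\lambda_4,& \tilde\lambda_2&=a_2\tilde\lambda_3-a_1\tilde\lambda_1,\\
\lambda_3&=a_3\lambda_4-a_2\lambda_2,& \tilde\lambda_4&=a_4\tilde\lambda_1-a_3\tilde\lambda_3.
\end{align*}
All $a_i$ are non-zero. Vertices $1,3$ need two negative helicities and vertices $2,4$ need two positive ones. This leaves the single assignment
\[
(1^-,p_1^-,p_4^+),\quad(p_1^+,p_2^+,2^-),\quad(p_2^-,p_3^-,3^+),\quad(p_3^+,4^+,p_4^-).
\]
By (\ref{PT}) the four values of $Y$ are, up to signs,
\[
a_1a_4\ab{24},\qquad\frac{[13]}{a_1a_2},\qquad a_2a_3\ab{24},\qquad\frac{a_4^3\,[13]}{a_3}.
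\]
Since $[34]=-a_4[13]$, their product is $a_4^4\ab{24}^2[13]^2=\ab{12}^2[34]^2$. The signs disappear on squaring.

The second solution comes from the relabelling $1\leftrightarrow2$, $3\leftrightarrow4$, which reverses the orientation of the box. This leaves $\ab{12}^4[34]^4$ unchanged, so the two solutions contribute equally. $\qed$

\section{Cohomology\label{coh}}

We first show that the wave operator can be inverted covariantly on the kernels.

\begin{lemma}\label{inv}
Let $t$ be a kernel of a graph of $T_n$ whose vertices are all of type $T$. Suppose that at least two internal lines end at $x_l$. Then $t=\square_l\tilde t$, where $\tilde t$ is tempered and translation invariant and has the Lorentz covariance of $t$. Up to logarithms, $\tilde t$ is homogeneous of degree two more than $t$.
\end{lemma}
{\bf Proof:} Let $\Delta$ be the multiple of the Feynman propagator with $\square\Delta=\delta$. Take $\varphi\in C_0^\infty(\R^4)$, and smear $t$ with $f\in C_0^\infty$ in the variables other than $x=x_l$. Put $U(x)=(\Delta*\varphi)(x)\,t(x,f)$. We claim that there is a number $\tilde t(\varphi,f)$ such that
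\be
\lim_{\ep\to0}\int U\,g_\ep=g(0)\,\tilde t(\varphi,f)\qquad\text{for all }g\in{\cal S}(\R^4). \label{lim}
\ee

Let $K\subset\R^4$ be a compact set containing the support of $\varphi$ and the projections of the support of $f$. Counting $\Delta$, there are $r\geq3$ lines ending at $x$. By causality $U=U_+$ outside $K+\bar V^-$, where $U_+$ is obtained by replacing these lines with two-point functions:
\[
U_+(x)=\int\prod_{i=1}^r\theta(k_i^0)\,d\mu(k_i)\;w(k)\,e^{-ix\cdot\sum k_i}=\int d^4P\,\rho(P)\,e^{-iP\cdot x}.
\]
The function $w$ is a polynomial times the Fourier transform of a distribution of compact support, so it is smooth and polynomially bounded. The volume of the $r$-particle phase space is proportional to $(P^2)^{r-2}$. Hence $\rho$ is a function supported in $\bar V^+$ and continuous in its interior, and $|\rho(P)|\leq C\,P_0^2(1+P_0)^N$. In the same way $U=U_-$ outside $K+\bar V^+$, where $U_-$ has negative frequency.

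Let $\vartheta(x^0)$ be smooth, equal to $0$ for $x^0<-1$ and to $1$ for $x^0>1$. Then $U-\vartheta U_+-(1-\vartheta)U_-$ has compact support, and for this part the claim is clear. Let $\tilde g$ be the spatial Fourier transform of $g$. An integration by parts in time gives
\[
\int\vartheta\,U_+\,g_\ep=\int_0^\infty dP_0\int d^3q\;\frac{\rho(P_0,\ep\vec q\,)}{iP_0}\,J_\ep(P_0,\vec q\,),
\]
\[
J_\ep=\int d\tau\,e^{-iP_0\tau}\,\p_\tau[\vartheta(\tau)\,\tilde g(\ep\tau,\vec q\,)].
\]
Every $\tau$-derivative of positive order of the bracket has an $L^1$ norm which decreases rapidly in $\vec q$, uniformly for $\ep\leq1$. So $J_\ep$ decreases rapidly in $(P_0,\vec q\,)$, uniformly in $\ep$. For $P_0>0$ it tends to $\tilde g(0,\vec q\,)\int e^{-iP_0\tau}\vartheta'(\tau)d\tau$, because one more integration by parts shows that the other term is $O(\ep/P_0)$. By dominated convergence the limit exists. It is a fixed multiple of $\int\tilde g(0,\vec q\,)\,d^3q$, hence of $g(0)$. The term with $U_-$ is treated in the same way, and (\ref{lim}) follows.

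By the Banach-Steinhaus and kernel theorems, $\tilde t$ is a distribution. Replacing $\varphi$ by $\square\varphi$ gives $U=\varphi\,t(\cdot,f)$, so $\square_l\tilde t=t$. The limit depends on $g$ only through $g(0)$, so the map $t\mapsto\tilde t$ commutes with Lorentz transformations, and with dilations up to the weight of $\Delta$. A translation replaces $g$ by $g(\cdot+\ep a)$. This tends to $g$ in ${\cal S}$, so by Banach-Steinhaus the limit is unchanged. Finally, a distribution which is homogeneous up to logarithms is tempered. $\qed$

\begin{thm}\label{all}
Let $n\geq2$, and let $C$ be the contribution with $L\geq1$ loops to $T_n$, $A_n$, $R_n$ or $D_n$. Then
\be
C=i\sum_{l=1}^n\p_\mu^lB_l^\mu,
\ee
where the $B_l^\mu$ are of the form (\ref{form}), Lorentz covariant and of dimension $5n-1$. For $A_n$, $R_n$ and $D_n$ they are supported in $\Gamma^+$, $\Gamma^-$ and $\Gamma^+\cup\Gamma^-$ respectively. For $n\geq3$ the same holds for the connected tree contribution.
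\end{thm}
{\bf Proof:} Consider a term $t\,{:}\phi(x_l)W{:}$, where $W$ does not depend on $x_l$, and $\phi$ is either $1$ or a single field, possibly differentiated. Then $\square\phi=0$. If $t=\square_l\tilde t$, Green's identity gives
\be
t\,{:}\phi(x_l)W{:}\;=\p^l_\mu\bigl[\p^{l\mu}\tilde t\;{:}\phi(x_l)W{:}-\tilde t\;{:}\p^\mu\phi(x_l)W{:}\bigr]. \label{green}
\ee
So in each term we need a point $x_l$ with at most one leg, and a suitable $\tilde t$.

(i) Suppose that a graph of $T_n$ has a vertex (\ref{ql}) with $m\geq2$. Its point $x_1$ carries no leg, and the kernel depends on $x_1$ only through a derivative of $\delta(x_1-x_m)$. We obtain $\tilde t$ by replacing this $\delta$ with $\Delta$.

(ii) Suppose that all vertices are of type $T$. If the graph has a cycle, or if it is connected with $n\geq3$, then at least two internal lines end at some vertex. This vertex has at most one leg, and Lemma \ref{inv} applies.

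(iii) For $A_n$ and $R_n$, relation (\ref{E}) gives $E<2n$ in all the cases of the statement. So each term has a point $x_l$ with at most one leg. Let $t$ be supported in $\Gamma^\pm$. We convolve it in $x_l$ with the fundamental solution of $\square$ supported in $\bar V^\pm$ if $l<n$, and in $\bar V^\mp$ if $l=n$. In the variables $x_j-x_n$ this is a convolution of two tempered distributions supported in the acute convex cone $(\bar V^\pm)^{n-1}$. So it exists, is tempered and is supported in that cone. It also has the required covariance and scaling. The case of $D_n$ follows by subtraction. $\qed$

\medskip
Averaging over permutations gives the $B_l^\mu$ the symmetry of $C$.

\begin{rem}
{\rm The kernels of these primitives contain one more propagator than those of $C$. So for $n=2$ they form a larger class than the kernels $p(\p)d_2$ of \cite{G19}. In (\ref{bdry}) the extra propagator is within $O(\ep)$ of its mass shell and can compensate the factor $\ep$. The last assertion of the theorem, on tree graphs, is a further sign that physical triviality needs a separate analysis.}
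\end{rem}

\section{The Adiabatic Limit\label{adi}}

We write $g(x)=\int\hat g(q)e^{-iq\cdot x}d^4q$, so that $\int\hat g=1$.

\subsection{The Second and Third Orders}

\begin{thm}\label{low}
For $n=2,3$, for $\Psi,\Psi'\in{\cal D}$ and for every $a<1$,
\be
\ab{\Psi,T_n^{\rm loop}[g_\ep]\Psi'}=O(\ep^a).
\ee
\end{thm}
{\bf Proof:} The matrix element is a finite sum of products of constants and of connected graphs evaluated on waves (\ref{wave}). By (\ref{E}), the connected graphs which occur have
\[
(n,E)=(2,0),\ (3,1),\ (2,2),\ (3,3),\ (1,3).
\]
The last one is the isolated vertex which accompanies a second order loop graph. We suppose first that $\hat g$ is supported in the unit ball. We show that each of these graphs is $O(\ep|\ln\ep|^N)$, with a constant bounded by a power of one Schwartz seminorm of $g$.

(i) For $(2,0)$, scaling gives $O(\ep^{10-8}|\ln\ep|^N)$. For $(3,1)$ the graph vanishes for small $\ep$, by momentum conservation.

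(ii) Let $E=2$ or $3$. Only momenta with $|\sum k_i|\leq n\ep$ contribute. For them $k_i\cdot k_j=O(\ep)$, so the directions $\vec k_i/k_i^0$ agree up to $O(\ep^{1/2})$. Decompose each wave by a smooth partition of unity on the sphere into caps of radius $\ep^{1/2}$. Then only $O(\ep^{-1})$ choices of caps contribute. Fix one of them, and rotate it to the third axis.

Use the components $(v^+,v^-,v_\perp)$ with $v^\pm=v^0\pm v^3$, and the boost $\Lambda v=(\ep^{-1/2}v^+,\ep^{1/2}v^-,v_\perp)$. Substitute
\[
k=\ep^{1/2}\Lambda k'=(k'^+,\ep k'^-,\ep^{1/2}k'_\perp),\qquad x=\ep^{-1/2}\Lambda x'.
\]
Then $k\cdot x=k'\cdot x'$ and $d\mu(k)=\ep\,d\mu(k')$. The momentum $k'$ stays in a fixed compact subset of $\{k'^+\neq0\}$. The switching function becomes
\[
g'(x')=g(x'^+,\ep x'^-,\ep^{1/2}x'_\perp).
\]

A symmetric transverse tensor is a smooth combination of tensor products of $k$ and of the two vectors $n_b(k)=(0,2k_b/k^+,\delta_b)$, where $\delta_1,\delta_2$ is the standard basis of $\R^2$. We have $\Lambda^{-1}k=\ep^{1/2}k'$ and $\Lambda^{-1}n_b(k)=n_b(k')$. So each wave equals $\ep\,(\Lambda\otimes\Lambda)\psi'(x')$, where the wave function of $\psi'$ is bounded in $C_0^\infty$, uniformly in $\ep$ and in the cap.

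Lorentz invariance removes $\Lambda$. The dilation gives $\ep^{(5n-E-4n)/2}$ times a polynomial in $\ln\ep$, whose coefficients are fixed kernels evaluated on $g'$ and the $\psi'_i$. If these evaluations are bounded, the sum over the caps is at most
\be
C\,\ep^{-1}\,\ep^E\,\ep^{(n-E)/2}|\ln\ep|^N=C\,\ep^{(n+E)/2-1}|\ln\ep|^N.
\ee
The exponent is at least $1$ in all three cases.

(iii) We prove this boundedness, dropping the prime on $x$. Let $F\in{\cal S}'(\R)$, let $b$ range over a bounded subset of $C_0^\infty(\{P^+\neq0\})$, and put
\be
v(x)=\int d^4P\,F(P^2)\,b(P)\,e^{-iP\cdot x}. \label{v}
\ee
Take $P^+,P_\perp,P^2$ as coordinates and integrate by parts in $P^+$ and $P_\perp$. For some $M_0$ and every $M$ this gives
\[
|\p^\alpha v(x)|\leq C_{\alpha M}\,(1+|x^+|)^{M+M_0}\,(1+|x^-|+|x_\perp|)^{-M}.
\]
All derivatives of $g'$ decrease rapidly in $x^+$, uniformly in $\ep$. So the product of $v$ with $g'$, or with a derivative of $g'$, is bounded in ${\cal S}(\R^4)$.

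The waves $\psi'$ and their derivatives are of the form (\ref{v}) with $F=\delta$. Integrate out the $\delta$-distributions of the vertices $Z$. If every vertex has a leg, a fixed tempered distribution is then applied to a bounded family of test functions, and we are done.

Only one graph with $n\leq3$ and $E\in\{2,3\}$ has a vertex without a leg. In it $x_1$ has one leg and is joined to $x_2$ by a bubble, while a single line joins $x_2$ to $x_3$, which has two legs. Its value is a sum of terms
\[
\int d^4x\;g'(x)\,(t_1*\phi_1)(x)\,(t_2*\phi_3)(x).
\]
Here $t_1$ is the bubble, $t_2$ is the line, $\phi_1=g'\p^\alpha\psi'$, and $\phi_3$ is bounded in ${\cal S}$. For small $\ep$, $\hat\phi_1$ is bounded in $C_0^\infty(\{P^+\neq0\})$. By fact (a) of Subsection \ref{ol}, $t_1*\phi_1$ is a sum of functions (\ref{v}). Hence $g'\,(t_1*\phi_1)$ is bounded in ${\cal S}$. The last factor has a uniform polynomial bound, so the integral is bounded.

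(iv) For general $g$, fix $\sigma>0$ and cut $\hat g$ off smoothly at $|q|\leq\ep^{-\sigma}$. The matrix elements are tempered, so the error is smaller than any power of $\ep$. The truncated $g_\ep$ equals $G(\ep^{1-\sigma}x)$, where $\hat G$ is supported in the unit ball. The relevant seminorm of $G$ is $O(\ep^{-C\sigma})$, with $C$ independent of $\sigma$. We apply the preceding bound to $G$ and take $\sigma$ small. $\qed$

\subsection{The Fourth Order}

Let ${\cal X}$ be the manifold of regular configurations, with the measure $d\sigma=\delta(\sum k_i)\prod d\mu(k_i)$. The switching function supplies a momentum $r_j$ at $x_j$. Let ${\cal M}$ be the set of $(k,r)$ with $k_i^2=0$ and $\sum k_i+\sum r_j=0$, with the measure
\[
d\nu=\delta\bigl(\textstyle\sum k_i+\sum r_j\bigr)\prod d\mu(k_i)\prod d^4r_j.
\]
We identify ${\cal X}$ with a subset of $\{r=0\}$.

\begin{lemma}\label{av}
Let $c\in C_0^\infty({\cal M})$ be supported close to a point of ${\cal X}$. Let $\zeta=(\zeta_1,\dots,\zeta_m)$ be smooth real functions which vanish on ${\cal X}$ and whose linearizations $\zeta'r$ there are linearly independent. Then for $F\in{\cal S}'(\R^m)$
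\[
\int d\nu\;c\,F(\zeta/\ep)\prod_j\ep^{-4}\hat g(r_j/\ep)=\int_{\cal X}d\sigma\;c\int F(\zeta'q)\prod_j\hat g(q_j)\,d^4q_j+O(\ep).
\]
If $c=O(|r|^2)$, the left hand side is $O(\ep^2)$.
\end{lemma}
{\bf Proof:} The $k_i$ are not parallel, so $k\mapsto\sum k_i$ is a submersion. Hence ${\cal M}$ has local coordinates $(y,r)$ with $y\in{\cal X}$. Replace $r$ by coordinates $v$ which vanish on ${\cal X}$ and whose first $m$ components are $\zeta$. Now put $v=\ep w$, so that the argument of $F$ no longer depends on $\ep$.

The function $r(y,\ep w)/\ep$ is smooth up to $\ep=0$. On the support of $c$ its norm is comparable to $|w|$, and its derivatives are polynomially bounded in $w$. So $F$ is applied to a Schwartz function which is continuously differentiable in $\ep\in[0,1]$, with values in ${\cal S}$. The value at $\ep=0$ gives the formula. If $c=O(|r|^2)$, Taylor's formula extracts a factor $\ep^2$. $\qed$

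\medskip
We define
\be
\gamma(k)=\int d^4q\;\hat g(q)\ln(-2k\cdot q-i0),\quad \xi_i=\ln\ep+\gamma(k_i),\quad L_{ij}=\ln(-s_{ij}-i0).
\ee
Consider two-graviton states $\Psi,\Psi'\in{\cal D}$ whose waves (\ref{wave}) have $f_i=\varphi_i\,e_i$. Here $e_i(k)$ is a smooth transverse traceless tensor. The scalar function $\varphi_i$ is supported close to the $i$-th momentum of a regular configuration.

\begin{thm}\label{four}
(i) For such states
\be
\ab{\Psi,T_4^{\rm loop}[g_\ep]\Psi'}=\int_{\cal X}d\sigma\prod_i\varphi_i(k_i)\;{\cal A}_\ep+O(\ep\ln^2\ep), \label{as}
\ee
where
\begin{align}
{\cal A}_\ep={}&\sum_{i<j}w_{ij}(\xi_i-L_{ij})(\xi_j-L_{ij})+\sum_i\beta_i\,\xi_i+\sum_{i<j}\beta_{ij}L_{ij}+\beta_0\nonumber\\
&-b_1(L_{12}-L_{23})^2-b_2(L_{12}-L_{13})^2-b_3(L_{13}-L_{23})^2. \label{A}
\end{align}
The coefficients $w,\beta,b$ do not depend on $g$ or $\ep$. They are Lorentz invariant, multilinear in the $e_i$, rational in the $k_i$ and regular on ${\cal X}$. For the helicities $(-,-,+,+)$ we have, independently of the finite renormalizations,
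\be
b_1=c\,\kappa^4\,\frac{\ab{12}^4[34]^4}{s_{12}\,s_{23}},\qquad c\neq0. \label{b}
\ee

(ii) For every family (\ref{Z}) and every $g$ with $g(0)=1$, there are such states, made of gravitons of definite helicity, for which (\ref{as}) does not tend to zero.
\end{thm}
{\bf Proof of (i):} We multiply $\hat g_\ep(r_j)$ by a fixed cutoff of small support, equal to $1$ near $r_j=0$. The error is smaller than any power of $\ep$. The incoming and outgoing wave functions have disjoint supports, so only graphs with four legs contribute.

1) {\it Disconnected graphs.} No proper non-empty subset of the $k_i$ has a small sum, so all four legs lie in one component. By (\ref{E}), a disconnected graph is then a second order tree times a second order vacuum graph. The tree is bounded, by Lemma \ref{av}. The vacuum graph is $O(\ep^2|\ln\ep|^N)$, by scaling. So we may keep only the connected graphs, and these have $L=1$.

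2) {\it Self-energy on a leg.} Consider a line whose removal disconnects the graph. By (\ref{E}) each side contains a leg. If each side has two legs, the propagator is smooth and rational near ${\cal X}$.

Otherwise one side has a single leg $i$. By (\ref{E}) that side has order two and one loop; call its points $x_a,x_b$. By fact (a), this side and the line together give
\be
\frac{\Pi_1^{\mu\nu}\ln(-\zeta_1-i0)+\Pi_2^{\mu\nu}}{\zeta_2+i0},\qquad\zeta_1=(k_i+r_a)^2,\quad\zeta_2=(k_i+r_a+r_b)^2.
\ee
The $\Pi^{\mu\nu}$ are covariant polynomials, linear in $e_i$ and homogeneous of degree four in $k_i,r_a,r_b$.

A term of degree at most one in $r$ has at least five indices on $e_i$ and on the factors $k_i$. At most three of them are free or contracted with $r$. So two of them are contracted with each other, and the term vanishes. Hence $\Pi^{\mu\nu}=O(|r|^2)$. The rest of the graph is smooth. By Lemma \ref{av} the contribution is $O(\ep^2\cdot\ep^{-1}\ln\ep)$.

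3) {\it The remaining graphs.} Those without a cycle are smooth and rational near ${\cal X}$, and they contribute to $\beta_0$. In the others all vertices have $l=0$. The legs are distributed over the corners of the cycle as
\[
(2,2),\quad(1,3),\quad(1,1,2)\quad\text{or}\quad(1,1,1,1).
\]
A corner with a single leg $i$ is a vertex $T(x_j)$, because the other vertices with $l=0$ have at least four fields. Its momentum is $P_i=k_i+r_j$, and different such corners have different $j$. In particular the boxes contain no finite renormalization.

We apply fact (b). On ${\cal X}$ the Gram determinants are $-s_{ij}^2/4$ for the triangles and $s_{12}s_{23}s_{13}/4$ for the boxes. They do not vanish, so all coefficients are smooth near ${\cal X}$. By (a), (\ref{UD}) and (\ref{Phi}), each graph is a sum of smooth functions multiplied by at most two logarithms $\ln(-P_i^2-i0)$ with different $i$.

The linearization of $P_i^2$ is $2k_i\cdot r_j$. So Lemma \ref{av} replaces each such logarithm by $\xi_i$ and restricts the smooth factors to ${\cal X}$, with an error $O(\ep\ln^2\ep)$. A scalar bubble gives $\xi_i$ or $L_{ij}$, up to constants. In a scalar triangle $\Phi$ becomes $(\xi_i-L_{ij})(\xi_j-L_{ij})+\pi^2/3$. In the box with the order $1,2,3,4$ it becomes $\pi^2/3$ plus
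\begin{multline*}
(\xi_1+\xi_3-L_{12}-L_{23})(\xi_2+\xi_4-L_{12}-L_{23})\\
=\sum_{i\ {\rm mod}\ 4}(\xi_i-L_{i,i+1})(\xi_{i+1}-L_{i,i+1})-(L_{12}-L_{23})^2.
\end{multline*}
The other two cyclic orders are analogous. This proves (\ref{A}). Only the boxes with the order $1,2,3,4$ contribute to $b_1$, and all labellings of their vertices contribute equally. So (\ref{b}) follows from Lemma \ref{cut}.

\medskip\noindent
{\bf Proof of (ii):} Suppose that (\ref{as}) tends to zero for all such states with the helicities $(-,-,+,+)$. The main term is a polynomial in $\ln\ep$, so its coefficients vanish. The $\varphi_i$ are arbitrary and the integrands are continuous. Hence the coefficients of ${\cal A}_\ep$, as a polynomial in $\ln\ep$, vanish at every point of ${\cal X}$, for every choice of tensors with these helicities.

We use the configurations
\[
k_{1,2}=\omega\,(1,0,0,\pm1),\qquad k_{3,4}=-\omega\,(1,\pm\sin\theta,0,\pm\cos\theta),
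\]
with $\omega>0$ and $0<\theta<\pi$, and their Lorentz transforms. The momenta and the usual helicity tensors are rational in $\omega$ and $\tau=\tan(\theta/2)$. So the coefficients $w,\beta,b$ lie in $\C(\omega,\tau)$. Also
\[
s_{12}=4\omega^2,\qquad s_{23}=-\frac{4\omega^2}{1+\tau^2},\qquad s_{13}=-\frac{4\omega^2\tau^2}{1+\tau^2}.
\]
Analytic continuation around $\omega=0$, $\tau=0$ and $\tau=i$ shifts $(L_{12},L_{23},L_{13})$ by three linearly independent vectors and fixes the rational functions. So these three logarithms are algebraically independent over $\C(\omega,\tau)$.

We have $\gamma(\lambda k)=\gamma(k)+\ln\lambda$ for $\lambda>0$. Therefore the average over rotations is
\be
\int_{SO(3)}dR\;\gamma(Rk)=\ln|k^0|+c_\pm, \label{rot}
\ee
where the constant depends only on $g$ and on the sign of $k^0$.

Put $w_{ji}=w_{ij}$ and $W_i=\sum_{j\neq i}w_{ij}$. The coefficient of $\ln\ep$ in (\ref{A}) gives
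\be
\sum_iW_i\,\gamma(k_i)-2\sum_{i<j}w_{ij}L_{ij}+\sum_i\beta_i=0. \label{one}
\ee
Transform all $k_i$ and $e_i$ by $R\Lambda$, with $\Lambda$ a boost, and average over $R$. Only the $\gamma(k_i)$ are affected. By (\ref{rot}), $\sum_iW_i\ln|(\Lambda k_i)^0|$ is independent of $\Lambda$.

Take $\Lambda$ of large rapidity $\chi$ along $k_j$, with $(\Lambda k_j)^0=e^{-\chi}k_j^0$. The other three energies grow like $e^\chi$, because no two momenta are parallel. Hence $\sum_iW_i=2W_j$ for each $j$, and this forces all $W_j=0$.

Now (\ref{one}) and the independence of the logarithms give
\[
w_{12}+w_{34}=w_{13}+w_{24}=w_{14}+w_{23}=0.
\]
On the other hand $0=W_1+W_2-W_3-W_4=2(w_{12}-w_{34})$, and similarly for the other two pairings. So all $w_{ij}$ vanish.

The constant term of (\ref{A}) is therefore of first degree in the $\gamma(k_i)$. We average it over rotations. By (\ref{rot}) each $\gamma(k_i)$ becomes $\frac12L_{12}$ plus a constant. We obtain a polynomial relation between $L_{12},L_{23},L_{13}$ over $\C(\omega,\tau)$, in which $L_{12}L_{23}$ has the coefficient $2b_1$. Hence $b_1=0$, which contradicts (\ref{b}). $\qed$

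\begin{rem}
{\rm By (\ref{bdry}), in every representation (\ref{cob}) of $T_4^{\rm loop}$ some physical matrix element of the smeared $B_l^\mu$ fails to be $o(1/\ep)$. So no better choice of primitives can remove the infrared singularity of those in Theorem \ref{all}. In particular, there are no primitives whose matrix elements grow only like a power of $\ln\ep$.}
\end{rem}

\section{Conclusions}

In ghost number zero, the loop contributions of massless gravity are relative coboundaries in all orders, if the primitives may contain one extra propagator. This property does not imply physical triviality. The loop contributions do vanish between physical states in orders two and three. In order four the box graphs produce the term $b_1(L_{12}-L_{23})^2$, and neither a finite renormalization nor a choice of the switching function makes the matrix elements vanish. So the physical content of the theory does not reduce to the tree graphs.

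We have not considered the analogue of Theorem \ref{all} in positive ghost number, nor $(P_n)$ for $n\geq5$. Neither can restore the conjecture, since Theorem \ref{four} concerns the scattering matrix itself.

\end{document}
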